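# The optimal variance estimate in discrete stochastic homogenization without elliptic regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete elliptic equation on $\mathbb Z^d$ whose conductivities are independent, identically distributed and uniformly elliptic. Gloria and Otto proved that smooth averages on scale $L$ of the energy density of the corrector have variance at most of order $L^{-d}$, up to a logarithm of the cut-off parameter when $d=2$. We give a short proof whose only quantitative elliptic input is the energy estimate. The idea is to treat all translates of the averaging function at once. Their dual solutions form a stationary square function, whose fourth moment is bounded by tensorization of entropy. The argument is the same in every dimension, produces no logarithm, and needs no smoothness of the averaging function.

## 1. Introduction

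### 1.1. Motivation and informal statement of the result

Let the edges $e$ of $\mathbb Z^d$ carry i.i.d. conductivities $a(e)\in[\alpha,\beta]$, where $0<\alpha\le\beta<\infty$, and let $-\nabla^*\cdot A\nabla$ be the associated elliptic operator. The homogenized coefficient in a unit direction $\xi$ is the expectation of the energy density
$$\mathcal E=(\xi+\nabla\phi)\cdot A(\xi+\nabla\phi),$$
where $\phi$ is the corrector. In computations, one replaces $\phi$ by the solution $\phi_T$ of an equation with a zero-order term $T^{-1}\phi_T$, and the expectation by a spatial average $X=\sum\eta\,\mathcal E$. The random error of this procedure is the subject of the theorem of Gloria and Otto [9, Theorem 2.1]. We prove it in the form
$$\operatorname{var}\Big[\sum\eta\,\mathcal E\Big]\le C(\alpha,\beta)\sum\eta^2, \tag{1.1}$$
uniformly in $T$. For an average on scale $L$, the right-hand side is of order $L^{-d}$, the rate for independent random variables. The optimality of this rate is discussed in [9, Section 1.1 and Appendix].

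To locate the difficulty, set $F=\xi+\nabla\phi$. Formally,
$$\frac{\partial X}{\partial a(e)}=\eta(e)F(e)^2-2F(e)V(e),$$
where $V=\nabla v$ solves the dual equation $\nabla^*\cdot A\nabla v=\nabla^*\cdot(\eta AF)$. The variance is controlled by the sum of the squares of these derivatives, so we need to bound $\sum_e\langle F(e)^2V(e)^2\rangle$. The energy estimate only bounds $\sum_e\langle V(e)^2\rangle$. The missing integrability of the nonstationary field $V$ is usually supplied by elliptic regularity theory.

We instead keep the edge fixed and translate $\eta$. Let $V_z$ be the dual solution for $\eta(\cdot-z)$. By stationarity, the sum over edges becomes a sum over $z$, and it suffices to bound the fourth moment of the *stationary* field
$$Y=\Big(F^2+\sum_zV_z^2\Big)^{1/2}.$$
The energy estimate shows that $Y$ responds to a change of one conductivity through a square-summable kernel, just as $F$ does. For independent conductivities, this is enough to bound its fourth moment by its second.

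### 1.2. Discussion of the works of Gloria and Otto and of Ben-Artzi, Marahrens and Neukamm

The use of a spectral gap inequality in this problem goes back to Naddaf and Spencer [17], who needed a small ellipticity contrast. Gloria and Otto [9] treated arbitrary contrast; see [10] for the continuum. Their proof combines:

- decay estimates for the Green's function;
- Meyers' estimate, obtained from discrete Calderón–Zygmund theory;
- bounds on all moments of $\phi_T$;
- a dyadic convolution estimate.

We start from the same kind of sensitivity formula, but use none of these four ingredients.

Our main debt is to the proof of the moment bounds on $\nabla\phi_T$ by Ben-Artzi, Marahrens and Neukamm [3, Theorem 1]; see also Bella and Otto [2, Theorem 3]. Following Marahrens and Otto [16], they gain stochastic integrability from a logarithmic Sobolev inequality, and close the estimate by stationarity and the energy estimate. The proof of Proposition 2.1 below applies their scheme to $Y$ in place of $F$. Moments of $F$ suffice for the variance of the total energy on a torus, because there $\eta$ is constant and $V$ vanishes. That case is treated in [2, 8, 18]. Rossignol [18] also compares currents under a change of one edge on general networks, in a way related to Lemma 2.3.

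For nonconstant $\eta$, one has to deal with $V$. Such dual solutions are estimated by large-scale Calderón–Zygmund theory in [5], and by annealed Calderón–Zygmund or Meyers estimates in [6, 11, 12]. The shortest proof of (1.1) that we can assemble from the literature combines [3, Theorem 1] with an annealed Meyers estimate. The latter rests on vector-valued singular integrals, or on Gehring's lemma and a real-variable argument. Here that estimate is replaced by the square function $Y$ and the one-line bound (4.2). These two are the contribution of the present paper, and we have not found them elsewhere. We claim no priority for the absence of a logarithm in $d=2$; compare [1, 5].

We use the following notation:

- $\langle\cdot\rangle$ and $\operatorname{var}[\cdot]$ denote expectation and variance;
- $(\cdot,\cdot)$ is the $\ell^2$ inner product, and $\|\cdot\|$ is the corresponding norm or operator norm;
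- $\lesssim$ means $\le$ up to a factor depending only on $\alpha$ and $\beta$;
- $\mathbf e_1,\dots,\mathbf e_d$ are the coordinate vectors, and $\xi\in\mathbb R^d$ is a fixed unit vector.

## 2. Main results

### 2.1. General framework

We label the edge $[x,x+\mathbf e_i]$ by $(x,i)\in\mathbb E:=\mathbb Z^d\times\{1,\dots,d\}$. The space $\Omega=[\alpha,\beta]^{\mathbb E}$ carries the product topology and a product measure with identical, otherwise arbitrary, marginals. We set
$$\nabla_iu(x)=u(x+\mathbf e_i)-u(x),\qquad \nabla^*\cdot g(x)=\sum_{i=1}^d\big(g_i(x)-g_i(x-\mathbf e_i)\big),$$
and $A(x)=\operatorname{diag}[a(x,1),\dots,a(x,d)]$.

A function of $a$ and of one or several spatial variables is *stationary* if translating all its spatial variables by $y\in\mathbb Z^d$ has the same effect as replacing $a$ by $a(\cdot+y)$. Stationary fields $u$ and $g$ with finite second moments satisfy
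$$\langle u\,\nabla^*\cdot g\rangle=-\langle\nabla u\cdot g\rangle. \tag{2.1}$$

**Definition 2.1 (Correctors).** For $T>0$, the approximate corrector $\phi_T$ is the unique stationary solution with finite second moment of
$$T^{-1}\phi_T-\nabla^*\cdot A(\xi+\nabla\phi_T)=0. \tag{2.2}$$
The corrector $\phi$ is the unique solution of $\nabla^*\cdot A(\xi+\nabla\phi)=0$ such that $\phi(0)=0$ and $\nabla\phi$ is stationary, has mean zero and has finite second moment.

Existence and uniqueness are classical [13, Theorem 3 and its proof].

Replacing $(a,T)$ by $(a/\alpha,\alpha T)$ leaves the correctors unchanged and divides the energy densities by $\alpha$. **We therefore assume $\alpha=1$ from now on.**

It is convenient to regard the zero-order term as one more component of the gradient.

**Definition 2.2 (Extended gradient).** Let $\mathbb B=\mathbb Z^d\times\{0,\dots,d\}$, with translations acting on the first factor. For $1\le i\le d$, set
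$$Du(x,i)=\nabla_iu(x),\qquad \xi(x,i)=\xi_i,$$
and for $i=0$, set
$$Du(x,0)=T^{-1/2}u(x),\qquad \xi(x,0)=0,\qquad a(x,0)=1.$$
We identify functions on $\mathbb B$ with multiplication operators, denote by $D^*$ the adjoint of $D$, and define
$$F=\xi+D\phi_T,\qquad K=D(D^*aD)^{-1}D^*.$$

The inverse exists by Lemma 2.2 below. Equation (2.2) now reads $D^*aF=0$.

Let $\mathbb B_0=\{0\}\times\{0,\dots,d\}$. For a stationary field $f$ on $\mathbb B$, we write
$$\langle\!\langle f\rangle\!\rangle=\sum_{b\in\mathbb B_0}\langle f(b)\rangle .$$
If $h_z(b)\ge0$ is stationary in $(z,b)\in\mathbb Z^d\times\mathbb B$, then $\langle h_0(x,i)\rangle=\langle h_{-x}(0,i)\rangle$. Summing over $(x,i)$ gives
$$\sum_{b\in\mathbb B}\langle h_0(b)\rangle=\Big\langle\!\!\Big\langle\sum_{z\in\mathbb Z^d}h_z\Big\rangle\!\!\Big\rangle. \tag{2.3}$$
This is the mass-transport principle on $\mathbb Z^d$; see [15, Chapter 8].

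### 2.2. Statement of the main result

**Theorem 2.1.** *Let $d\ge2$ and $T>0$, and let $\mathcal E$ be any one of the three fields*
$$\begin{gathered}T^{-1}\phi_T^2+(\xi+\nabla\phi_T)\cdot A(\xi+\nabla\phi_T),\\ (\xi+\nabla\phi_T)\cdot A(\xi+\nabla\phi_T),\qquad(\xi+\nabla\phi)\cdot A(\xi+\nabla\phi).\end{gathered}$$
*Then, for every finitely supported $\eta:\mathbb Z^d\to\mathbb R$,*
$$\operatorname{var}\Big[\sum_x\eta(x)\mathcal E(x)\Big]\lesssim\sum_x\eta(x)^2. \tag{2.4}$$
*In particular, let $L>0$, and let $\eta_L$ be supported in $(-L,L)^d$ with $\sum\eta_L=1$ and $|\nabla\eta_L|\le cL^{-d-1}$. Then*
$$\operatorname{var}\Big[\sum_x\eta_L(x)\mathcal E(x)\Big]\le C(\alpha,\beta,d,c)\,L^{-d}. \tag{2.5}$$

**Remark 2.1.** Estimate (2.5) contains [9, Theorem 2.1]. That theorem covers the first field, with an additional factor $(\ln T)^q$ when $d=2$, and the third field when $d>2$. The moment bounds on $\phi_T$ itself [9, Proposition 2.1] are neither used nor reproved here.

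The main ingredient concerns a finitely supported weight $\eta:\mathbb B\to\mathbb R$ whose translates $\eta_z=\eta(\cdot-z)$ satisfy
$$\sum_{z\in\mathbb Z^d}\eta_z(b)^2\le1\qquad\text{for all }b\in\mathbb B. \tag{2.6}$$
We fix such a weight and define
$$X_z=(\eta_zaF,F),\qquad V_z=K(\eta_zaF),\qquad Y=\Big(F^2+\sum_{z\in\mathbb Z^d}V_z^2\Big)^{1/2}. \tag{2.7}$$
These objects are stationary, with $z$ counted as a spatial variable.

**Proposition 2.1.** *Under (2.6), we have $\langle\!\langle Y^4\rangle\!\rangle\lesssim1$.*

### 2.3. Structure of the proof and statement of the auxiliary results

Independence enters through two standard inequalities. Let $a^e$ be obtained from $a$ by replacing $a(e)$ with an independent copy. Let $\operatorname{osc}_ef$ be the supremum minus the infimum of $f$ as $a(e)$ ranges over $[1,\beta]$, the other conductivities being fixed.

**Lemma 2.1 (Product measures).** *Every continuous $f:\Omega\to\mathbb R$ satisfies*
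$$\operatorname{var}[f]\le\frac12\sum_{e\in\mathbb E}\big\langle(f(a^e)-f(a))^2\big\rangle. \tag{2.8}$$
*If $f\ge0$, then for all $\lambda>0$,*
$$\lambda\langle f^2\rangle\le\exp(\lambda)\langle f\rangle^2+2\sum_{e\in\mathbb E}\big\langle(\operatorname{osc}_ef)^2\big\rangle. \tag{2.9}$$

The first is the Efron–Stein inequality. The second is a form of the logarithmic Sobolev inequality used in [3, 16]. Since $\lambda$ is arbitrary, any bound of the last sum by a multiple of $\langle f^2\rangle$ can be absorbed into the left-hand side.

The next lemma contains all that we need about the equation.

**Lemma 2.2 (Energy estimates).** *For every $a\in\Omega$, the operator $D^*aD$ is invertible on $\ell^2$ and on $\ell^\infty$. The operator $K$ is symmetric, and*
$$\|K\|\le1,\qquad F=\xi-Ka\xi. \tag{2.10}$$
*Moreover,*
$$\langle\!\langle aF\,D\phi_T\rangle\!\rangle=0,\qquad\langle\!\langle aF^2\rangle\!\rangle\le\beta. \tag{2.11}$$
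*The entries $K(b,e)$ and the quantities $F(b)$, $X_z$ and $Y(b)$ are continuous, hence bounded, functions on $\Omega$.*

Finally, we describe the effect of changing one conductivity. Primes denote quantities evaluated at $a'$.

**Lemma 2.3 (Change of one edge).** *There is a stationary kernel $k\ge0$ on $\mathbb B\times\mathbb B$ such that, for all $a\in\Omega$,*
$$\sup_e\sum_bk(b,e)^2\le(\beta+2)^2,\qquad\sup_b\sum_ek(b,e)^2\le(\beta+2)^2, \tag{2.12}$$
*and such that, whenever $a'\in\Omega$ agrees with $a$ outside an edge $e$,*
$$|Y'(b)-Y(b)|\lesssim k(b,e)\,Y(e)\qquad\text{for all }b\in\mathbb B, \tag{2.13}$$
$$\sum_z(X_z'-X_z)^2\lesssim Y(e)^4. \tag{2.14}$$

We deduce the main results in Section 3 and prove the three lemmas in Section 4.

## 3. Proofs of the main results

### 3.1. Proof of Proposition 2.1

*Step 1. The second moment.*

We use successively (2.3), $\|K\|\le1$, (2.3) again, and (2.6):
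$$\Big\langle\!\!\Big\langle\sum_zV_z^2\Big\rangle\!\!\Big\rangle=\big\langle\|V_0\|^2\big\rangle\le\big\langle\|\eta_0aF\|^2\big\rangle=\Big\langle\!\!\Big\langle\sum_z(\eta_zaF)^2\Big\rangle\!\!\Big\rangle\le\langle\!\langle a^2F^2\rangle\!\rangle.$$
By (2.11), it follows that
$$\langle\!\langle Y^2\rangle\!\rangle\le\beta+\beta^2. \tag{3.1}$$

*Step 2. The oscillations of $Y^2$.*

We claim that, for some $C_0$ depending only on $\beta$,
$$\sum_{b\in\mathbb B_0}\sum_{e\in\mathbb E}\big\langle(\operatorname{osc}_e[Y(b)^2])^2\big\rangle\le C_0\langle\!\langle Y^4\rangle\!\rangle. \tag{3.2}$$
Since $k\le\beta+2$, estimate (2.13) gives
$$|Y'(b)^2-Y(b)^2|\lesssim k(b,e)\,Y(e)\big(Y(b)+Y(e)\big).$$
Hence, by Young's inequality,
$$(\operatorname{osc}_e[Y(b)^2])^2\lesssim k(b,e)^2\,Y(b)^4+k(b,e)^2\,Y(e)^4.$$
The first term contributes at most $(\beta+2)^2\langle\!\langle Y^4\rangle\!\rangle$, by (2.12). For the second, we apply (2.3) to $h_z(e)=\sum_{b\in\mathbb B_0+z}k(b,e)^2Y(e)^4$ and obtain
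$$\sum_{b\in\mathbb B_0}\sum_{e\in\mathbb B}\big\langle k(b,e)^2Y(e)^4\big\rangle=\sum_{e\in\mathbb B_0}\Big\langle Y(e)^4\sum_{b\in\mathbb B}k(b,e)^2\Big\rangle\le(\beta+2)^2\langle\!\langle Y^4\rangle\!\rangle.$$
This proves (3.2).

*Step 3. Conclusion.*

We apply (2.9) to $f=Y(b)^2$ and sum over $b\in\mathbb B_0$. With (3.2), this yields
$$\lambda\langle\!\langle Y^4\rangle\!\rangle\le\exp(\lambda)\langle\!\langle Y^2\rangle\!\rangle^2+2C_0\langle\!\langle Y^4\rangle\!\rangle.$$
By Lemma 2.2, $\langle\!\langle Y^4\rangle\!\rangle$ is finite. The choice $\lambda=2C_0+1$ and (3.1) complete the proof. $\square$

### 3.2. Proof of Theorem 2.1

*Step 1. Proof of (2.4) for $\phi_T$.*

By homogeneity, we may assume $\sum_x\eta(x)^2=1$. We extend $\eta$ to $\mathbb B$ by $\eta(x,i)=\eta(x)$ for $i\ge1$. We set $\eta(x,0)=\eta(x)$ for the first field of the theorem, and $\eta(x,0)=0$ for the second. In both cases, (2.6) holds and $X_0=\sum_x\eta(x)\mathcal E(x)$.

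For $e\in\mathbb E$, let $h_z(e)$ be the average of $(X_z(a^e)-X_z(a))^2$ over the resampled conductivity, and let $h_z=0$ on $\mathbb B\setminus\mathbb E$. By (2.8), (2.3), (2.14) and Proposition 2.1,
$$2\operatorname{var}[X_0]\le\sum_e\langle h_0(e)\rangle=\Big\langle\!\!\Big\langle\sum_zh_z\Big\rangle\!\!\Big\rangle\lesssim\langle\!\langle Y^4\rangle\!\rangle\lesssim1.$$

*Step 2. Proof of (2.4) for $\phi$.*

We recall the classical argument for the convergence of $\nabla\phi_T$. By (2.11),
$$T^{-1}\langle\phi_T^2\rangle+\langle|\xi+\nabla\phi_T|^2\rangle\le\beta,\qquad\langle\nabla\phi_T\cdot A(\xi+\nabla\phi_T)\rangle\le0. \tag{3.3}$$
Thus, along a sequence $T\uparrow\infty$, the field $\nabla\phi_T$ converges weakly in $L^2(\Omega)$ at each site, while $T^{-1}\phi_T\to0$ in $L^2(\Omega)$. The limit $g$ is stationary, curl-free and of mean zero, and it solves $\nabla^*\cdot A(\xi+g)=0$. By uniqueness, $g=\nabla\phi$.

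Identity (2.1) gives $\langle\nabla\phi_T\cdot A(\xi+\nabla\phi)\rangle=0$, and in the limit $\langle\nabla\phi\cdot A(\xi+\nabla\phi)\rangle=0$. These two identities, ellipticity and (3.3) imply
$$\begin{aligned}\langle|\nabla\phi_T-\nabla\phi|^2\rangle&\le\langle(\nabla\phi_T-\nabla\phi)\cdot A(\xi+\nabla\phi_T)\rangle\\&\le-\langle\nabla\phi\cdot A(\xi+\nabla\phi_T)\rangle\longrightarrow0.\end{aligned}$$
Consequently, the sum $\sum\eta\,\mathcal E$ for the second field converges in $L^1(\Omega)$ to the sum for the third. The centered sums then converge almost surely along a subsequence, and (2.4) passes to the limit by Fatou's lemma.

*Step 3. Proof of (2.5).*

If $L\ge1$, the support of $\eta_L$ has at most $(3L)^d$ sites, and from each of them one leaves it in at most $3L$ steps. Hence $|\eta_L|\le3cL^{-d}$ and $\sum\eta_L^2\le3^{d+2}c^2L^{-d}$. If $L<1$, then $\eta_L$ is the indicator of the origin and $\sum\eta_L^2=1\le L^{-d}$. In both cases, (2.5) follows from (2.4). $\square$

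## 4. Proofs of the auxiliary lemmas

### 4.1. Proof of Lemma 2.1

We may assume that $f$ depends on finitely many conductivities. Indeed, enumerate the edges and let $f_n$ be obtained by integrating out all but the first $n$ conductivities. Then $f_n\to f$ uniformly. By Jensen's inequality, each term of the sums in (2.8) and (2.9) is no larger for $f_n$ than for $f$.

For $g\ge0$, let $\operatorname{Ent}[g]=\langle g\ln g\rangle-\langle g\rangle\ln\langle g\rangle$. We use the tensorization of variance and of entropy; see [4, Theorem 3.1] and [14, Proposition 5.6]. It states that, for bounded functions on a finite product of probability spaces,
$$\operatorname{var}[f]\le\sum_e\langle\operatorname{var}_e[f]\rangle,\qquad\operatorname{Ent}[g]\le\sum_e\langle\operatorname{Ent}_e[g]\rangle, \tag{4.1}$$
where the subscript $e$ means that only the coordinate $e$ is integrated. The first inequality is (2.8).

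For (2.9), we may assume $\langle f\rangle>0$. In one coordinate, $\ln u\le u-1$ gives
$$\operatorname{Ent}_e[f^2]\le\frac{\operatorname{var}_e[f^2]}{\langle f^2\rangle_e}=\frac{\langle(f-\tilde f)^2(f+\tilde f)^2\rangle_e}{2\langle f^2\rangle_e}\le2(\operatorname{osc}_ef)^2.$$
Here $\tilde f=f(a^e)$, and both copies of $a(e)$ are integrated. If $\langle f^2\rangle_e=0$, the resulting bound is trivial.

For a lower bound on the entropy, we argue as in [7]. Jensen's inequality for the probability measure with density $f^2/\langle f^2\rangle$ gives
$$\frac{\langle f^2\ln(1/f)\rangle}{\langle f^2\rangle}\le\ln\frac{\langle f\rangle}{\langle f^2\rangle}.$$
Together with the elementary inequality $\ln u\ge\lambda+1-\exp(\lambda)/u$, this yields
$$\operatorname{Ent}[f^2]\ge\langle f^2\rangle\ln\frac{\langle f^2\rangle}{\langle f\rangle^2}\ge\lambda\langle f^2\rangle-\exp(\lambda)\langle f\rangle^2.$$
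Inserting both bounds into (4.1) with $g=f^2$ proves (2.9). $\square$

### 4.2. Proof of Lemma 2.2

*Step 1. Invertibility and continuity.*

Let $\kappa=T^{-1}+2d\beta$. The matrix $P=\operatorname{Id}-\kappa^{-1}D^*aD$ is symmetric, has nonnegative entries and range one, and its rows sum to $\theta=1-(\kappa T)^{-1}<1$. Therefore
$$(D^*aD)^{-1}=\kappa^{-1}\sum_{n\ge0}P^n,$$
with convergence in operator norm on $\ell^2$ and on $\ell^\infty$, uniformly in $a$. The entry $(x,y)$ of this matrix is stationary, continuous in $a$, and at most $T\theta^{|x-y|}$.

The function $-(D^*aD)^{-1}D^*a\xi$ is a bounded stationary solution of (2.2). It is thus a version of $\phi_T$ defined for every $a\in\Omega$, and it is the version we use. This gives $F=\xi-Ka\xi$, and the continuity of $K(b,e)$, $F(b)$, $X_z$ and $V_z(b)$.

Since $\eta$ has finite support, $|V_z(x,i)|\le C\theta^{|x-z|}$ with $C$ independent of $a$, $x$ and $z$. The series defining $Y(b)$ therefore converges uniformly in $a$, so $Y(b)$ is continuous as well. These $T$-dependent bounds serve no other purpose.

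*Step 2. Energy estimates.*

The symmetry of $K$ is clear from its definition. Let $g\in\ell^2(\mathbb B)$ and $u=(D^*aD)^{-1}D^*g$, so that $Kg=Du$. Then
$$\|Du\|^2\le(Du,aDu)=(Du,g)\le\|Du\|\,\|g\|,$$
which proves $\|K\|\le1$.

Multiplying (2.2) by $\phi_T$ and using (2.1) gives the identity in (2.11). Hence
$$\langle\!\langle aF^2\rangle\!\rangle=\langle\!\langle aF\xi\rangle\!\rangle\le\beta^{1/2}\langle\!\langle aF^2\rangle\!\rangle^{1/2},$$
which gives the inequality in (2.11). $\square$

### 4.3. Proof of Lemma 2.3

*Step 1. The kernel, and proof of (2.12).*

We set
$$M_z=K\eta_z(\operatorname{Id}-aK),\qquad k(b,e)=|K(b,e)|+\Big(\sum_zM_z(b,e)^2\Big)^{1/2}.$$
This kernel is stationary. Let $\delta_e$ be the indicator of $e$. For any bounded operators $R$ and $S$ on $\ell^2(\mathbb B)$, condition (2.6) implies
$$\sum_z\|R\eta_zS\delta_e\|^2\le\|R\|^2\sum_b\sum_z\eta_z(b)^2\,(S\delta_e)(b)^2\le\|R\|^2\|S\|^2. \tag{4.2}$$
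We apply this to $M_z$ and to its transpose $(\operatorname{Id}-Ka)\eta_zK$. Since $\|K\|\le1$, we obtain
$$\sum_b\sum_zM_z(b,e)^2\le(1+\beta)^2,\qquad\sum_e\sum_zM_z(b,e)^2\le(1+\beta)^2.$$
The rows and columns of $K$ have norm at most $1$, so (2.12) follows from the triangle inequality.

*Step 2. Resolvent identities.*

Let $\Pi$ be multiplication by $\delta_e$, so that $a'=a+t\Pi$ with $|t|\le\beta$. The resolvent identity for $D^*aD$ and $D^*a'D$ gives
$$K'=K-tK\Pi K'. \tag{4.3}$$
Inserting this into $F'=\xi-K'a'\xi$, we find
$$F'=F-tK\Pi\xi+tK\Pi K'a'\xi=F-tK\Pi F'. \tag{4.4}$$
In particular, $a'F'=aF+t(\operatorname{Id}-aK)\Pi F'$. Applying (4.3) to $\eta_za'F'$ then yields
$$V_z'=K\eta_za'F'-tK\Pi V_z'=V_z+tM_z\Pi F'-tK\Pi V_z'. \tag{4.5}$$

*Step 3. Proof of (2.13).*

The number $Y(b)$ is the norm of the vector $\mathbf Y(b)=\big(F(b),(V_z(b))_z\big)$ in $\mathbb R\oplus\ell^2(\mathbb Z^d)$. Identities (4.4) and (4.5) say that
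$$\mathbf Y'(b)-\mathbf Y(b)=-tK(b,e)\,\mathbf Y'(e)+tF'(e)\,\big(0,(M_z(b,e))_z\big).$$
By the triangle inequality,
$$|Y'(b)-Y(b)|\le\beta\,k(b,e)\,Y'(e). \tag{4.6}$$
We exchange the roles of $a$ and $a'$ in (4.6), take $b=e$, and use $k'(e,e)\le\beta+2$. This gives
$$Y'(e)\le(1+\beta)^2\,Y(e). \tag{4.7}$$
Estimates (4.6) and (4.7) imply (2.13).

*Step 4. Proof of (2.14).*

We start from the pointwise identity
$$a'F'^2-aF^2=(a'-a)FF'+a'F'(F'-F)+aF(F'-F).$$
By (4.4) and its counterpart with $a$ and $a'$ exchanged,
$$F'-F=-tF(e)\,K'\delta_e=-tF'(e)\,K\delta_e.$$
We use the first expression in the second term of the identity, and the second expression in the third term. We then multiply by $\eta_z$ and sum over $\mathbb B$. Since $K$ and $K'$ are symmetric, this gives
$$X_z'-X_z=t\big(\eta_z(e)F(e)F'(e)-F(e)V_z'(e)-F'(e)V_z(e)\big).$$
By (2.6) and (2.7), each of the three terms in parentheses has $\ell^2$-norm in $z$ at most $Y(e)Y'(e)$. Together with (4.7), this proves (2.14). $\square$
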